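\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\sln}{\mathfrak{sl}_n}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Bounded subalgebras: a short proof]{A short proof of Petukhov's theorem on bounded subalgebras of $\mathfrak{sl}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a proper connected reductive subgroup of $\mathrm{SL}_n$ with Lie algebra $\fk$. A theorem of A.~Petukhov states that $\sln$ has an infinite-dimensional simple module which is locally finite over $\fk$ and has bounded $\fk$-multiplicities exactly when $K$ acts spherically on $\PP^{n-1}$. We prove this using only textbook results. Necessity comes from the computation of one Poisson bracket at a point of a closed orbit. For sufficiency we write down generators of a module and evaluate the Casimir element on them.
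\end{abstract}
\maketitle

\section{Introduction}
Let $\fk$ be a subalgebra which is reductive in $\sln$. I.~Penkov and V.~Serganova~\cite{PS} asked when there is an infinite-dimensional simple $(\sln,\fk)$-module with bounded $\fk$-multiplicities, and settled the case of maximal subalgebras. A.~Petukhov~\cite{P1} found the general answer: the projective space $\PP^{n-1}$ has to be spherical.

In~\cite{P1} necessity is proved by passing from the module to its support variety, then to a Grassmannian, and finally to $\PP^{n-1}$. This takes O.~Gabber's involutivity theorem, resolutions of nilpotent orbit closures, D.~Panyushev's theorem on conormal bundles, I.~Losev's theory of Hamiltonian actions~\cite{Lo}, and the coisotropy criterion for sphericity. Sufficiency is derived from Panyushev's theorem and a $\mathcal D$-module construction of~\cite{PS}. Parts of the argument were later generalized by R.~Avdeev and A.~Petukhov~\cite{AP}, by A.~Petukhov~\cite{P2} and by M.~Kitagawa~\cite{Ki}. All three papers rely on~\cite{Lo}. The closest to ours is~\cite[Thm.~1.2]{Ki}, where boundedness is shown to imply Poisson commutativity of invariants, and from this, by means of~\cite{Lo}, finiteness of an algebra of invariants over the center of $\mathrm U(\fk)$.

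The proof given here needs none of the results just listed. We keep Kitagawa's chain of implications, and Petukhov's idea of restricting Poisson brackets to the minimal nilpotent orbit. There are three simplifications. First, Losev's theory is replaced by a direct computation, Lemma~\ref{Lorbit}. Second, we prove finiteness for the invariants acting on polynomials in $n$ variables, instead of those acting on the given module. Sphericity then follows from Burnside's theorem, and no support varieties, flag varieties or coisotropic actions appear. Third, for the converse we use delta functions along a closed orbit, as in~\cite{PS}, but place them on the affine cone. There they come in a degree for which the Casimir element rules out finite-dimensional quotients. The auxiliary lemmas which are known are attributed below and are proved as well.

\section{Basic definitions and statement of results}
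We fix an algebraically closed field $\F$ of characteristic $0$ and put $V=\F^n$, $n\ge2$. Let $\fk$ be reductive in $\sln$, that is, let $\sln$ be a semisimple $\fk$-module. Denote by $K$ the smallest closed subgroup of $\mathrm{SL}_n$ whose Lie algebra contains $\fk$. It is connected and reductive, and $[\Lie K,\Lie K]=[\fk,\fk]$. In a rational $K$-module, $K$ and $\fk$ have the same submodules and the same invariants.

\begin{definition}
An \emph{$(\sln,\fk)$-module} is an $\sln$-module $M$ which is the union of its finite-dimensional $\fk$-submodules. It is \emph{bounded} if there is an integer $m$ such that no Jordan--H\"older multiplicity in any of these submodules exceeds $m$. It is \emph{multiplicity-free} if one can take $m=1$.
\end{definition}

\begin{definition}
An irreducible $K$-variety is \emph{$K$-spherical} if it contains an open orbit of a Borel subgroup $B\subset K$.
\end{definition}

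\begin{theorem}[A.~Petukhov~\cite{P1}]\label{T1}
For $\fk\ne\sln$ the following conditions are equivalent:

a) there is an infinite-dimensional simple bounded $(\sln,\fk)$-module;

b) $\PP(V)$ is $K$-spherical;

c) there is an infinite-dimensional simple multiplicity-free $(\sln,\fk)$-module.
\end{theorem}

If $\fk=\Lie K$, then b) says that a Borel subalgebra of $\fk$ has an open orbit, which is the wording of~\cite{P1}. That paper tacitly takes $\fk$ to be proper and algebraic. Properness is needed because simple $(\sln,\sln)$-modules are finite-dimensional. We do not assume algebraicity, but then b) has to be stated for $K$, cf.~\cite[Section~4]{P2}: a one-dimensional $\fk$ can have a maximal torus as its group $K$.

The main step from a) to b) is the following statement.

\begin{proposition}\label{Pmain}
Suppose that the Poisson bracket of any two $K$-invariant polynomials on $\mathfrak{gl}_n$ vanishes on all nilpotent matrices of rank $\le1$. Then $\PP(V)$ is $K$-spherical.
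\end{proposition}

\section{Preliminaries on invariant theory}
By complete reducibility, a surjection of rational modules over a reductive group is surjective on invariants. We use this constantly. We also use the following classical facts, see for instance~\cite{PV}.
\begin{itemize}
\item The polynomial invariants of a finite-dimensional $K$-module form a finitely generated algebra (Hilbert).
\item The stabilizer of a point of a closed $K$-orbit in such a module is reductive (Matsushima).
\item An algebraic group has an open orbit on an irreducible variety if and only if all invariant rational functions are constant (Rosenlicht).
\item If $x$ is a nilpotent matrix in the Lie algebra of a reductive linear group, then $[y,x]=x$ for some $y$ in that Lie algebra (Jacobson--Morozov).
\end{itemize}
Let $\F[V]_d$ be the space of forms of degree $d$ on $V$.

\begin{lemma}[\'E.~Vinberg, B.~Kimelfeld~\cite{VK}]\label{LVK}
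If $\PP(V)$ is $K$-spherical, then each $K$-module $\F[V]_d$ is multiplicity-free. Otherwise the multiplicities in these modules have no common bound.
\end{lemma}
\begin{proof}
Two non-proportional $B$-eigenvectors $f_1,f_2\in\F[V]_d$ of the same weight give a nonconstant $B$-invariant function $f_1/f_2$ on $\PP(V)$, which excludes an open orbit. If there is no open orbit, write a nonconstant $B$-invariant rational function in lowest terms as $f_1/f_2$. By unique factorization, $f_1$ and $f_2$ are $B$-eigenvectors of the same degree and weight. Then for every $m$ the forms $f_1^if_2^{m-i}$, $0\le i\le m$, are linearly independent $B$-eigenvectors of the same degree and weight.
\end{proof}

From now on $\fg=\mathfrak{gl}_n$, $e\in\fg$ is the identity matrix, and $\fh=\Lie K\oplus\F e$. The form $(x,y)=\tr(xy)$ is nondegenerate on $\fh$, the Lie algebra of a reductive linear group. Let $\pi:\fg\to\fh$ be the orthogonal projection. It commutes with the adjoint actions of $K$ and $\fh$. The form identifies $S=\mathrm S(\fg)$ with $\F[\fg]$, and $\mathrm S(\fh)$ with the polynomials which factor through $\pi$. In terms of gradients, the Poisson bracket of $S$ is
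\[
\{p,q\}(x)=(x,[\nabla p(x),\nabla q(x)])=(\nabla p(x),[\nabla q(x),x]).
\]

\begin{lemma}\label{Lorbit}
Let $x\in\fg$. Assume that the matrices $x$ and $\pi(x)$ are nilpotent and that the orbit $K\cdot x$ is closed. Then there is $q\in S^K$ such that
\[
\{p,q\}(x)=\deg p\cdot p(x)\qquad\text{for all homogeneous } p\in S^K.
\]
\end{lemma}
\begin{proof}
Choose $y\in\fg$ and $h\in\fh$ with $[y,x]=x$ and $[h,\pi(x)]=\pi(x)$. The stabilizer $K_x$ is reductive and fixes $x$ and $\pi(x)$, so $y$ and $h$ can be chosen $K_x$-invariant. Put $u=y-h$. Then
\[
\pi([u,x])=\pi(x)-[h,\pi(x)]=0 .
\]
Hence $(u,[k,x])=-(k,[u,x])=0$ for all $k\in\fh$, that is, $u$ is orthogonal to the tangent space of the orbit at $x$. So $g\cdot x\mapsto g\cdot u$ is a well-defined $K$-invariant section of the conormal bundle of $K\cdot x$.

Let $\mathfrak a\subset S$ be the ideal of the smooth closed subvariety $K\cdot x$. The sections of its conormal bundle form the module $\mathfrak a/\mathfrak a^2$, the class of $q$ corresponding to $\nabla q|_{K\cdot x}$. Lift our section to $q\in\mathfrak a^K$. Then $\nabla q(x)=u$, and
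\[
\{p,q\}(x)=(\nabla p(x),x)-(\nabla p(x),[h,x]).
\]
The first term equals $\deg p\cdot p(x)$ by Euler's formula. The second is zero because $p$ is constant on the orbit.
\end{proof}

\section{Preliminaries on $\fg$-modules}
Let $U=\mathrm U(\fg)$, with its usual filtration $\{U_i\}$, so that $\gr U=S$. Then $\gr U^K=S^K$, and hence the algebra $U^K$ is finitely generated. For a two-sided ideal $I\subset U$, let $\Var(I)\subset\fg$ be the zero set of $\gr I$. This is a closed cone stable under conjugation. An $\sln$-module on which no action of $e$ is specified is made a $\fg$-module by letting $e$ act as zero.

A simple $(\sln,\fk)$-module $M$ is a quotient of the semisimple $\fk$-module $U\otimes W$, for any simple $\fk$-submodule $W\subset M$. Therefore
\begin{equation}\label{Edec}
M=\bigoplus_W W\otimes\Hom_\fk(W,M),
\end{equation}
where $W$ runs over the simple finite-dimensional $\fk$-modules. The algebra $U^K$ acts through the second factors.

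Let $z_1,\dots,z_n$ be the coordinates on $V$ and let $E=\sum z_i\partial_i$. The action of $\fg$ on $\F[V]$ is given by the homomorphism $\tau$ from $U$ to the differential operators on $V$ with $\tau(e_{ij})=-z_j\partial_i$. In particular $\tau(e)=-E$. Put
\[
J=\ker\tau=\Ann\F[V].
\]
The Casimir element of $\sln$ is $\Omega=\sum e_{ij}e_{ji}-\frac1ne^2$. On a simple finite-dimensional module it acts by a nonnegative rational number, which is zero only for the trivial module. As $\sum z_j\partial_iz_i\partial_j=E(E+n-1)$, we have
\begin{equation}\label{Ecas}
\tau(\Omega)=\tfrac{n-1}{n}\,E(E+n).
\end{equation}

The next lemma is standard.

\begin{lemma}\label{Lrank}
a) If $M$ is an infinite-dimensional simple $\sln$-module, then $\Var(\Ann M)$ contains all nilpotent matrices of rank $\le1$.

b) All matrices in $\Var(J)$ have rank $\le1$.
\end{lemma}
\begin{proof}
a) Since $U/\Ann M$ is infinite-dimensional, $\Var(\Ann M)$ is a nonzero cone in $\sln$. By Borel's fixed point theorem it contains a line stable under the upper triangular group. The only such line in $\sln$ is $\F e_{1n}$, and every nilpotent matrix of rank $1$ is conjugate to $e_{1n}$.

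b) We have $\tau(e_{ij}e_{kl}-e_{il}e_{kj})\in\tau(\fg)$, so $\gr J$ contains all $2\times2$ minors.
\end{proof}

The following lemma, and the idea of deriving it from the Cayley--Hamilton theorem, come from~\cite[Subsection~2.2]{Ki}. Polynomial identities of $U^K$ were applied to bounded modules already in~\cite{PS}.

\begin{lemma}[M.~Kitagawa]\label{LWr}
Let $M$ be a simple bounded $(\sln,\fk)$-module. Then $\{p,q\}$ vanishes on $\Var(\Ann M)$ for all $p,q\in S^K$.
\end{lemma}
\begin{proof}
We may assume that $p$ and $q$ are homogeneous of degrees $r,s\ge1$. Let $a,b\in U^K$ have symbols $p,q$, and let $m$ bound the multiplicities of $M$. Put
\[
w=\sum_\sigma\sgn(\sigma)\;b^{\sigma(0)}\cdot(\ad a)(b^{\sigma(1)})\cdots(\ad a)^m(b^{\sigma(m)}),
\]
where $\sigma$ runs over the permutations of $\{0,\dots,m\}$. This is an alternating multilinear expression evaluated at $1,b,\dots,b^m$. On each space $\Hom_\fk(W,M)$ these $m+1$ operators are linearly dependent. Hence $w\in\Ann M$ by~\eqref{Edec}.

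Set $D=\{p,\cdot\,\}$ and $\ell=m(m+1)/2$. The element $(\ad a)^i(b^j)$ lies in $U_{i(r-1)+js}$, and its image in the corresponding component of $S$ is $D^i(q^j)$. So $w\in U_{(r+s-1)\ell}$, and $\gr\Ann M$ contains the Wronskian
\[
\det\big(D^i(q^j)\big)_{0\le i,j\le m}=1!\,2!\cdots m!\;\{p,q\}^{\ell}.
\]
To check this equality, note that for a polynomial $f$ in one variable $D^i(f(q))$ is $(Dq)^if^{(i)}(q)$ plus a combination of lower derivatives of $f$ at $q$, with coefficients independent of $f$. Thus our matrix is the product of a lower triangular matrix with diagonal entries $(Dq)^i$ and the upper triangular matrix $\big((d/dq)^iq^j\big)$ with diagonal entries $i!$.
\end{proof}

The last lemma rests on the classical simplicity of multiplicity spaces~\cite[9.1.6]{Dix}. Compare~\cite[Thm.~3.17]{LW} for equivariant $\mathcal D$-modules.

\begin{lemma}\label{Lmf}
Suppose that $\PP(V)$ is $K$-spherical. Let $M$ be a simple $U/J$-module which is locally finite over $\fk$. Then $M$ is multiplicity-free.
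\end{lemma}
\begin{proof}
By Quillen's lemma~\cite[Section~2.6]{Dix}, $\End_U M=\F$. In particular $M$ is simple over $\sln$, and~\eqref{Edec} applies. Let $0\ne\varphi\in\Hom_\fk(W,M)$. By the density theorem the map $U\to\Hom_\F(W,M)$, $a\mapsto a\varphi$, is onto. It is $\fk$-equivariant for the adjoint action on $U$, which is semisimple. Hence $U^K\varphi=\Hom_\fk(W,M)$, so this $U^K$-module is simple.

By Lemma~\ref{LVK} all algebras $\End_K\F[V]_d$ are commutative, whence $[U^K,U^K]\subset J$. Thus $U^K/J^K$ is a finitely generated commutative algebra, and its simple modules are one-dimensional.
\end{proof}

\section{Proof of Theorem~\ref{T1}}
\begin{proof}[Proof of Proposition~\ref{Pmain}]
Let $\mathfrak m$ be the set of elements of $\mathrm S(\fh)^K$ without constant term. Put $I=\gr J+S\mathfrak m$ and let $Y\subset\fg$ be the zero set of $I$. It is closed and $K$-stable.

Take $x\in Y$. The functions $\tr(\pi(\cdot)^i)$, $i\ge1$, lie in $\mathfrak m$, so $\pi(x)$ is nilpotent. Since $e\in\fh$, we get $\tr x=\tr\pi(x)=0$. By Lemma~\ref{Lrank}\,b), $x$ has rank $\le1$, and therefore $x$ is nilpotent too. Now let $p\in S^K$ be homogeneous of positive degree. Lemma~\ref{Lorbit} and the hypothesis show that $p$ vanishes on every closed $K$-orbit in $Y$. The closure of any orbit contains a closed orbit, so $p$ vanishes on $Y$. Hence a power of $p$ lies in
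\[
I^K=\gr(J^K)+\mathfrak mS^K.
\]
As $S^K$ is finitely generated, $S^K/I^K$ is finite-dimensional.

Choose $a_1,\dots,a_N\in U^K$ whose symbols span $S^K/I^K$, and let $Z=\mathrm U(\fh)^K$ be the center of $\mathrm U(\fh)$. Then
\begin{equation}\label{Efin}
U^K=J^K+Za_1+\dots+Za_N .
\end{equation}
This follows by induction on the degree of $a\in U^K$. Indeed, one lowers the degree by subtracting from $a$ a linear combination of the $a_i$, an element of $J^K$, and products $za'$ with $z\in Z$, $a'\in U^K$, $\deg a'<\deg a$.

The $\fg$-module $\F[V]_d$ is simple. By Burnside's theorem $U$ maps onto $\End_\F\F[V]_d$, so $U^K$ maps onto $\End_K\F[V]_d$. If a simple $K$-module occurs in $\F[V]_d$ with multiplicity $\mu$, then restriction to its isotypic component maps $U^K$ onto the algebra of $\mu\times\mu$ matrices. This map kills $J^K$. It sends $Z$ to scalars, as the component is also isotypic over $\fh$. Thus $\mu^2\le N$ by~\eqref{Efin}. The bound does not depend on $d$, and $\PP(V)$ is spherical by Lemma~\ref{LVK}.
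\end{proof}

For the converse we need the following construction. The form $\delta$ in it represents the classical fundamental class of a subvariety in local cohomology.

\begin{proposition}\label{Pdelta}
If $K$ is not transitive on $\PP(V)$, then there is an infinite-dimensional simple $U/J$-module which is locally finite over $\fk$ and simple over $\sln$.
\end{proposition}
\begin{proof}
Let $C\subset V\setminus\{0\}$ be the preimage of a closed $K$-orbit in $\PP(V)$. It is smooth, of codimension $c$ with $0<c<n$, and all vector fields in $\tau(\fh)$ are tangent to it. Let $R$ be the local ring of $V$ at a point $v\in C$. Choose local parameters $t_1,\dots,t_n\in R$ such that $t_1,\dots,t_c$ generate the ideal of $C$, and put
\[
t=t_1\cdots t_c,\qquad R'=\sum_{i=1}^cR[t_i/t],\qquad L=R[1/t]/R'.
\]
The rings $R[1/t]$ and $R[t_i/t]$ are localizations of $\F[V]$. So differential operators act on them, and $L$ is a $U/J$-module. Consider the closed form
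\[
\delta=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_c}{t_c}=\sum_{|A|=c}\delta_A\,dz_A,
\]
where the $dz_A$ are the exterior monomials in $dz_1,\dots,dz_n$. Let $L_0\subset L$ be the linear span of the images of the $\delta_A$. Some Jacobian minor $t\delta_A$ is nonzero at $v$. The Laurent expansion of this $\delta_A$ in $t_1,\dots,t_n$ involves the monomial $1/t$, which occurs in no element of $R'$. Hence $L_0\neq0$.

Let $\xi\in\tau(\fh)$. For $i\le c$ we have $\xi(t_i)\in Rt_1+\dots+Rt_c$, so the contraction $\iota_\xi\delta$ has coefficients in $R'$. The same then holds for the Lie derivative
\[
\mathcal L_\xi\delta=d\,\iota_\xi\delta=\sum_A\xi(\delta_A)\,dz_A+\sum_A\delta_A\,\mathcal L_\xi(dz_A).
\]
Since $\xi$ is a linear vector field, the forms $\mathcal L_\xi(dz_A)$ have constant coefficients. Therefore $\xi L_0\subset L_0$. For $\xi=E$ we have $\mathcal L_E(dz_A)=c\,dz_A$, so $E$ acts on $L_0$ as $-c$.

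The module $UL_0$ is nonzero and finitely generated, so it has a simple quotient $M$. As a quotient of $U\otimes L_0$, the module $M$ is locally finite over $\fk$. The central element $e$ acts on it as $c$, so it is simple over $\sln$. By~\eqref{Ecas}, $\Omega$ acts on $M$ by the negative rational number $-\frac{n-1}{n}c(n-c)$. Hence $M$ is infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Clearly c) implies a). If a) holds, then Lemmas~\ref{Lrank}\,a) and~\ref{LWr} give the hypothesis of Proposition~\ref{Pmain}, and b) follows.

Assume b). If $K$ is not transitive on $\PP(V)$, then c) follows from Proposition~\ref{Pdelta} and Lemma~\ref{Lmf}. If $K$ is transitive, then $\fk=\mathfrak{sp}_n$ with $n\ge4$ even, by Lemma~\ref{Ltrans} in the Appendix. Let $X$ be the open subset of the Grassmannian $\mathrm{Gr}(2,V)$ formed by the planes on which the symplectic form is nondegenerate. It is the affine symmetric space $\mathrm{Sp}_n/(\mathrm{Sp}_2\times\mathrm{Sp}_{n-2})$, of positive dimension. The regular functions on a symmetric space form a multiplicity-free module (\'E.~Cartan; see~\cite[\S\S25--26]{Ti}). So $\F[X]$, with $\sln$ acting by vector fields, is a multiplicity-free $(\sln,\fk)$-module.

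Every point $o\in X$ is fixed by a Borel subalgebra $\mathfrak b\subset\sln$, and $\Omega\in\mathfrak b\,\mathrm U(\sln)$. Hence $(\Omega f)(o)=0$ for all $f\in\F[X]$, that is, $\Omega$ kills $\F[X]$. Let $M$ be any simple subquotient of the nonzero module $\F[X]/\F$. It is multiplicity-free, and it is nontrivial because it has no nonzero $\fk$-invariants. As $\Omega M=0$, it is infinite-dimensional. This proves c).
\end{proof}

\section{Appendix. Transitive actions on projective space}
The following fact is a special case of results of A.~Onishchik~\cite{On} and is used in~\cite{P1} as well. We recall the usual argument with weights.

\begin{lemma}\label{Ltrans}
If $K$ is transitive on $\PP(V)$, then $\fk$ is either $\sln$ or the Lie algebra $\mathfrak{sp}_n$ of a symplectic form on $V$.
\end{lemma}
\begin{proof}
The $K$-module $V$ is simple, so the center of $\Lie K$ consists of traceless scalar matrices. Thus $\Lie K$ is semisimple and equals $\fk$. Let $v\in V$ be a highest weight vector, and let $\lambda$ and $\lambda^*$ be the highest weights of $V$ and $V^*$. Transitivity gives $V=\F v+\fk v$. Since $-\lambda^*\neq\lambda$ is a weight of $V$, it follows that $\lambda+\lambda^*$ is a root. As $V$ is faithful, this root has a nonzero component for every simple ideal of $\fk$, so $\fk$ is simple.

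The dominant roots of a simple Lie algebra are the highest root and the highest short root. By the tables in~\cite{Bo} they are fundamental weights, except for $\omega_1+\omega_l$ in type $A_l$, $l\ge1$, and $2\omega_1$ in type $C_l$, $l\ge2$. A fundamental weight is not a sum of two nonzero dominant integral weights. Hence either $\fk$ has type $A_l$ and $\lambda\in\{\omega_1,\omega_l\}$, or $\fk$ has type $C_l$ and $\lambda=\omega_1$.
\end{proof}

\end{document}
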